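\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sa}{\mathsf a}
\newcommand{\ve}{\varepsilon}

\title[Fluctuations of the fractional porous medium model]{Non-equilibrium fluctuations\\ of the fractional porous medium model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the central limit theorem, out of equilibrium, for the particle system with long jumps whose hydrodynamic equation is $\partial_t\rho=-(-\Delta)^{\gamma/2}\rho^m$. The density fluctuations converge to a time-dependent fractional Ornstein--Uhlenbeck process for every $\gamma\in(0,2)$, every integer $m\ge2$ and every dimension. The theorem covers a class of long-range exclusion dynamics whose rates may vanish, and it needs no gradient condition when $\gamma<1$.
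\end{abstract}

\maketitle

\section{Introduction}

A hydrodynamic limit is a law of large numbers for the conserved quantities of a particle system. Fluctuating hydrodynamics predicts the next order: the fluctuations should solve the linearized hydrodynamic equation, driven by a conservative Gaussian noise \cite{Sp}. This is well understood in equilibrium. Out of equilibrium it has long been one of the main problems of the subject, see \cite[Chapter 11]{KL}. We consider it for the fractional porous medium equation
\begin{equation}\label{fpme}
\partial_t\rho=-(-\Delta)^{\gamma/2}\rho^m,\qquad \gamma\in(0,2).
\end{equation}

The case $m=1$ was derived from an exclusion process with long jumps by Jara \cite{Ja}. For $m=2$, Cardoso, de Paula and Gon\c calves \cite{CDG} obtained \eqref{fpme} from a long-range version of the kinetically constrained model of \cite{GLT}, in which a jump needs the help of a particle next to one of its endpoints. Other exponents and nonlinearities were treated in \cite{CG,CGN}. These are laws of large numbers. Fluctuations of long-range systems have been obtained in equilibrium \cite{GJ,Se}, and out of equilibrium when the hydrodynamic equation is linear, see for instance \cite{AZ}. We know of no earlier non-equilibrium central limit theorem for a symmetric long-range dynamics with a nonlinear hydrodynamic equation, for any $\gamma$ and any dimension $d$.

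For nearest-neighbor jumps, Chang and Yau \cite{CY} treated a one-dimensional Ginzburg--Landau model. Jara and Menezes \cite{JM} sharpened the relative entropy method of \cite{Yau} and reached $d\le3$ for perturbations of simple exclusion. Recently Landim and Sethuraman \cite{LS} covered gradient exclusion processes with positive rates in $d\le3$. Both works need the entropy of the whole system, relative to a product measure, to be $o(n^{d/2})$, where $n$ is the side of the system. The bound of \cite{JM} is $n^{d-2}$ for $d\ge3$. Its analogue for long jumps would be $n^{d-\gamma}$, which suffices only if $d<2\gamma$. Even in dimension one this would leave out $\gamma\le1/2$.

We prove the central limit theorem for all $\gamma\in(0,2)$ and all $d$, with convergence in the Skorokhod space. The rates may vanish and need not be close to constant. Neither duality nor attractiveness is used. The main step is a Boltzmann--Gibbs principle with an algebraic rate.

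The proof never estimates the global entropy. We tilt the law of the trajectory and study the marginals of the tilted process on a bounded number of small balls. These marginals satisfy a Caccioppoli inequality. We use it first for the local entropy, to prove that the true marginals have densities bounded in every $L^p$ with respect to local equilibrium. We then use it in $L^2$, to bound the response of the system to an arbitrary random variable of unit variance. Two difficulties are specific to our setting. Long jumps connect every ball to the whole torus, so the number of balls grows along the iteration; we control it by a weight built from covering radii. And the rates degenerate, so we must prove that mobile clusters remain present everywhere.

Several ingredients have antecedents. Localized entropy estimates go back to Fritz \cite{Fr}, and the use of nested conditional expectations as a cutoff appears in \cite{JLQY}. A Caccioppoli inequality for particle systems in equilibrium was proved by Giunti, Gu and Mourrat \cite{GGM}. The iteration is modelled on compactness arguments in homogenization \cite{AL,AKM}, with tail terms as in nonlocal De Giorgi theory \cite{DKP}. Mobile clusters come from \cite{BT,GLT}, and were used for long jumps in \cite{CDG}.

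We work on the torus, start from a product measure, and assume that the macroscopic profile is smooth and stays away from $0$ and $1$. Profiles with vacuum, and non-gradient rates with $\gamma\ge1$, are not covered.

The article is organized as follows. Section \ref{s:res} contains the model and the results, and Section \ref{s:heur} explains the form of the limit. In Section \ref{s:tight} we deduce the central limit theorem from two estimates. The tools for these are set up in Section \ref{s:en}, and the estimates are proved in Sections \ref{s:le} and \ref{s:bg}. The appendices contain deterministic computations.

\section{Statement of results}\label{s:res}

\subsection{The model}
Fix $d\ge1$ and $\gamma\in(0,2)$. Let $\T_n=(\mathbb Z/n\mathbb Z)^d$, with the supremum distance $|x-y|$, and let $\Omega_n=\{0,1\}^{\T_n}$. Translations are denoted by $\tau_x$. The set of sites within distance $R$ of a set $X$ is $B(X,R)$; we call it a ball if $X$ is a point. An \emph{$\ell$-box} is a product of $d$ intervals, each containing between $\ell$ and $2\ell$ sites. Any box with sides at least $\ell$ can be partitioned into $\ell$-boxes. Lengths are rounded to integers without comment.

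Let $K(z)=c_{d,\gamma}\|z\|_2^{-d-\gamma}$ be the kernel of $\mathsf L:=-(-\Delta)^{\gamma/2}$. For $z\in\T_n\setminus\{0\}$ put $p(z)=\sum_{k\in\mathbb Z^d}K(z+nk)$, which is comparable to $|z|^{-d-\gamma}$, and put $p(0)=0$. For a bond $b=\{x,y\}$ we write $|b|=|x-y|$ and $p_b=p(y-x)$. The configuration $\eta^b$ is obtained by exchanging $\eta_x$ and $\eta_y$, and $\nabla_bF(\eta)=F(\eta^b)-F(\eta)$. The generator of the process $(\eta_t)$ is
\[
\cL F=\sum_b p_b\,c_b\,\nabla_bF .
\]
For an integer $m\ge2$ and $\vartheta\ge0$, the \emph{porous medium rates} are
\begin{equation}\label{pm}
c_{x,y}(\eta)=\vartheta\,\mathbf 1\{\|x-y\|_2=1\}+\frac1{2d}\sum_e\sum_{k=0}^{m-1}\ \prod_{i=1}^k\eta_{y+ie}\prod_{i=1}^{m-1-k}\eta_{x-ie},
\end{equation}
where $e$ runs over the unit vectors $\pm e_1,\dots,\pm e_d$ such that $x-y\notin\{e,\dots,(m-1)e\}$. For $d=1$, $m=2$ and $\vartheta=1/2$ this is the model of \cite{CDG}, up to a constant change of time. For $m\geq3$ and $\vartheta=0$ there are blocked configurations.

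More generally, we assume that for some $r_0\ge1$, with $\bar b:=B(b,r_0)$, the following holds. We write $j_{x,y}=c_{x,y}(\eta_y-\eta_x)$.

\smallskip\noindent\textbf{(R)} The rates are nonnegative, uniformly bounded and translation invariant, and $c_b$ depends only on the sites of $\bar b\setminus b$. There is a fixed function $\mathsf c$ such that $c_{x,y}(\eta)=\mathsf c(\tau_x\eta,\tau_y\eta)$ for $|x-y|>2r_0$. Its mean $\bar c(u,v)$, under independent Bernoulli measures of densities $u$ and $v$, satisfies $\bar c(u,u)>0$ for $u\in(0,1)$.

\smallskip\noindent\textbf{(M)} There is a finite set $\mathcal C\subset\mathbb Z^d$ with the following property. Let $\cM(Q,\theta)$ be the set of configurations for which the box $Q$ contains at least $\theta|Q|$ fully occupied translates of $\mathcal C$. For each $\theta>0$ there is $C$ such that, for all $\ell$-boxes $Q$ with $C\le\ell\le n/10$ and all $\varphi:\Omega_n\to\mathbb R$,
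\[
\frac1{|Q|}\sum_{b\subset Q}\ \sum_{\eta\in\cM(Q,\theta)}(\nabla_b\varphi)^2\le C\ell^\gamma\sum_{b\subset B(Q,r_0)}p_b\sum_{\eta}c_b(\nabla_b\varphi)^2 .
\]

\noindent\textbf{(G)} \emph{Only if $\gamma\ge1$}: there are a fixed function $h$ of the sites in $B(0,r_0)$, and uniformly bounded functions $g^i_{x,y}=\tau_xg^i_{0,y-x}$ of the sites in $B(\{x,y\},r_0)$, such that
\[
j_{x,y}=\tau_yh-\tau_xh+\sum_{i=1}^d\big(g^i_{x+e_i,y+e_i}-g^i_{x,y}\big).
\]

Condition (M) is immediate for rates bounded from below. The next result is proved in Appendix \ref{a:pm}.

\begin{prop}\label{p:pm}
The rates \eqref{pm} satisfy (R), (M) and (G), with $(v-u)\bar c(u,v)=v^m-u^m$.
\end{prop}

\subsection{The hydrodynamic equation and its linearization}
Put $\bar\jmath(u,v)=(v-u)\bar c(u,v)$ and $\alpha(u,v)=-\partial_u\bar\jmath(u,v)$. Both are polynomials. Functions on $\T^d=\mathbb R^d/\mathbb Z^d$ are identified with periodic functions on $\mathbb R^d$, and singular integrals are principal values. The hydrodynamic equation is
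\begin{equation}\label{hydro}
\partial_t\rho_t(x)=\int_{\mathbb R^d}K(y-x)\,\bar\jmath(\rho_t(x),\rho_t(y))\,dy .
\end{equation}
Under (G), let $\Phi(u)$ be the mean of $h$ at density $u$. Taking $x,y$ far apart in (G), and averaging with density $u$ near $x$ and $v$ near $y$, gives $\bar\jmath(u,v)=\Phi(v)-\Phi(u)$. Then \eqref{hydro} reads $\partial_t\rho=\mathsf L\Phi(\rho)$. For the rates \eqref{pm} it is \eqref{fpme}.

We fix $T>0$ and a solution $\rho\in C^\infty([0,T]\times\T^d)$ of \eqref{hydro} with values in $[\theta_0,1-\theta_0]$, where $\theta_0>0$. On the smoothness of solutions of such equations see \cite{VPQR}, where the whole space is considered. Define
\begin{align}
\cA_tG(x)&=\int_{\mathbb R^d}K(y-x)\,\alpha(\rho_t(x),\rho_t(y))\,[G(y)-G(x)]\,dy,\label{defA}\\
\Gamma_t(G)&=\int_{\T^d}\int_{\mathbb R^d}K(y-x)\,\bar c(\rho_t(x),\rho_t(y))\,\rho_t(x)(1-\rho_t(y))\,[G(y)-G(x)]^2\,dy\,dx .\notag
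\end{align}
We write $\Gamma_t(G,G')$ for the associated bilinear form. For \eqref{pm}, $\cA_t=m\rho_t^{m-1}\mathsf L$. We denote by $G_s=\mathcal U_{s,t}G$, $s\le t$, the solution of $\partial_sG_s+\cA_sG_s=0$ with $G_t=G$; see Appendix \ref{a:lin}.

\subsection{The main result}
The process starts from the product measure with densities $\rho_0(x/n)$. We write $\Pp$ and $\E$ for its law and expectation. The fluctuation field is
\[
\cY^n_t(G)=n^{-d/2}\sum_xG(x/n)\big(\eta_{tn^\gamma}(x)-\E\,\eta_{tn^\gamma}(x)\big).
\]
We center at the exact mean because the lattice corrections to the mean need not be $o(n^{-d/2})$.

\begin{thm}\label{t:main}
Assume (R) and (M), and also (G) if $\gamma\ge1$. Then $\cY^n$ converges in law, in the Skorokhod space of distribution-valued paths on $[0,T]$, to the continuous centered Gaussian process $\cY$ with covariance, for $s\le t$,
\[
E[\cY_t(G)\cY_s(G')]=\int_{\T^d}\rho_0(1-\rho_0)\,\mathcal U_{0,t}G\ \mathcal U_{0,s}G'\,dx+\int_0^s\Gamma_u(\mathcal U_{u,t}G,\mathcal U_{u,s}G')\,du .
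\]
In particular this holds for the rates \eqref{pm}, for all $d\geq1$, $m\ge2$ and $\gamma\in(0,2)$.
\end{thm}

For \eqref{pm} the limit solves $d\cY=-(-\Delta)^{\gamma/2}(m\rho^{m-1}\cY)\,dt+dM$, where $M(G)$ is a Gaussian martingale with bracket $\int\Gamma_t(G)dt$.

Theorem \ref{t:main} follows from the next two results, which hold under the same hypotheses.

\begin{thm}[Local equilibrium]\label{t:le}
There is $a_0=a_0(d,\gamma)>0$ such that for all $q$ and $k<\infty$ the following holds, uniformly in $n$ and $t\le T$. On any union of $q$ balls of radius $n^{a_0}$, the law of $\eta_{tn^\gamma}$ has a density bounded in $L^k$ with respect to the product measure with densities $\rho_t(x/n)$.
\end{thm}

For $G\in C([0,T];C^2(\T^d))$ let
\[
\cR^n_t(G)=\int_0^t\Big\{n^{\gamma-d/2}\sum_xG_s(x/n)\big[(\cL\eta_x)(\eta_{sn^\gamma})-\E(\cL\eta_x)(\eta_{sn^\gamma})\big]-\cY^n_s(\cA_sG_s)\Big\}ds .
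\]

\begin{thm}[Boltzmann--Gibbs principle]\label{t:bg}
There are $c=c(d,\gamma)>0$ and $C$ such that
\[
\E\Big[\sup_{t\le T}\cR^n_t(G)^2\Big]\le Cn^{-c}\sup_{t\le T}\|G_t\|^2_{C^2}.
\]
Moreover, for every local function $g$ and $\ve>0$ there is $C$ such that $\operatorname{Var}\big(\sum_x\lambda_x\tau_xg(\eta_{tn^\gamma})\big)\le Cn^\ve\sum_x\lambda_x^2$ for all $t\le T$ and all real $(\lambda_x)$.
\end{thm}

\section{Heuristic argument to deduce the limiting equation}\label{s:heur}

For smooth $G$, Dynkin's formula gives the exact identity
\begin{equation}\label{dynkin}
\cY^n_t(G_t)=\cY^n_0(G_0)+\int_0^t\cY^n_s(\partial_sG_s+\cA_sG_s)\,ds+M^n_t(G)+\cR^n_t(G).
\end{equation}
Here $M^n(G)$ is a martingale, with jumps $O(n^{-d/2})$ and predictable bracket
\begin{equation}\label{qv}
\int_0^tn^{\gamma-d}\sum_{b=\{x,y\}}p_b\,[c_b(\eta_x-\eta_y)^2](\eta_{sn^\gamma})\,\big(G_s(\tfrac xn)-G_s(\tfrac yn)\big)^2ds .
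\end{equation}

The rest of this section is informal. For $d=1$ and $m=2$ the leading part of the drift is $n^{-1/2}\sum_x\mathsf LG(x/n)\,\eta_x\eta_{x+1}$. With $\bar\eta=\eta-\rho$ we have $\eta_x\eta_{x+1}\approx\rho^2+\rho(\bar\eta_x+\bar\eta_{x+1})+\bar\eta_x\bar\eta_{x+1}$. The first term disappears on centering and the second produces $\cA=2\rho\mathsf L$. The third one is responsible for $\cR^n$.

To bound the variance of $\cR^n$ we pair it with a centered random variable $\zeta$ of unit variance. This leads to the signed measures $\xi_t[F]=\E[\zeta F(\eta_t)]$, which solve the forward equation with a forcing of total energy at most one. We shall show that their marginals on small balls have the same total energy as they would for independent particles, up to a factor $n^{o(1)}$. A marginal of low energy is close to a function of block densities, and such functions are almost orthogonal to $\sum_x\bar\eta_x\bar\eta_{x+1}$. This gives the gain $n^{-c}$.

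\section{Tightness and characterization of limit points}\label{s:tight}

\begin{proof}[Proof of Theorem \ref{t:main}, given Theorems \ref{t:le} and \ref{t:bg}]
We first identify the limit of \eqref{qv}. Write the bonds as $\{x,x+z\}$. The weights $n^\gamma p(z)|z|^2n^{-2}$ have bounded sum. For fixed $z$, the average over $x$ is an average of averages over balls of radius $n^{a_0}/2$. Each of the latter depends on two balls of radius $n^{a_0}$, and its variance under the product measure tends to zero. By Theorem \ref{t:le} and the Cauchy--Schwarz inequality, we may replace it in $L^1(\Pp)$ by its mean under that measure. The resulting Riemann sums converge to $\int_0^t\Gamma_s(G_s)ds$.

The martingale central limit theorem \cite[Chapter VIII]{JS}, applied conditionally on $\eta_0$, now shows that any finite family of the $M^n(G)$ converges to continuous Gaussian martingales, independent of the limit of $\cY^n_0$. That limit is a white noise of variance $\rho_0(1-\rho_0)$.

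With $G_s=\mathcal U_{s,t}G$ the integral in \eqref{dynkin} vanishes, and $\cR^n$ tends to zero by Theorem \ref{t:bg}. This gives the finite-dimensional distributions. It also shows that $\E\,\cY^n_t(G)^2$ is bounded, uniformly in $t$, $n$ and $G$ in bounded subsets of $C^\infty(\T^d)$.

Finally, use \eqref{dynkin} with $G$ independent of time. The integral term has derivative bounded in $L^2(\Pp\otimes dt)$, the martingale converges to a continuous process, and $\cR^n\to0$ uniformly. So $\cY^n(G)$ is tight with continuous limit points, and Mitoma's criterion \cite{Mi} concludes the proof.
\end{proof}

\section{Local energy estimates}\label{s:en}

\subsection{Conventions}
From now on we use microscopic units. Time runs over $[0,T_n]$ with $T_n=Tn^\gamma$. We write $\rho_t(x)$ for $\rho_{t/n^\gamma}(x/n)$, and $\cA_t$ is given by \eqref{defA} with this $\rho_t$, acting on functions on $\mathbb R^d/n\mathbb Z^d$. Let $\nu_t$ be the product measure with densities $\rho_t(x)$, and put
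\[
\bar\eta_x=\eta_x-\rho_t(x),\qquad Y_t(G)=\sum_xG(x)\bar\eta_x,\qquad w_L(z)=(L+|z|)^{-d}.
\]
The time index is often omitted, $\|\cdot\|_k$ is the norm of $L^k(\nu_t)$, and $n$ is always large. Constants may depend on the number of balls and on the degree of the polynomials under consideration, but \emph{the exponent in $n^{-c}$ depends only on $d$ and $\gamma$}. We write $F\preceq F'$ if $F\le C_\ve n^\ve F'$ for every $\ve>0$.

Let $\gamma'=\min\{\frac12,1-\gamma\}$ if $\gamma<1$, and $\gamma'=1-\frac\gamma2$ otherwise. We fix the scales
\[
a=\frac{\gamma\gamma'}{100d},\qquad R_*=n^a,\qquad \ell_*=n^{a/2},\qquad a_0=\frac a{8d},\qquad r=n^{a_0/4}.
\]
We shall use that $\nu_t(\eta^b)/\nu_t(\eta)=1+O(|b|/n)$ is bounded above and below, and that
\begin{equation}\label{pz}
\sum_zp(z)\Big(1\wedge\frac{|z|}L\Big)^2\le\frac C{L^{\gamma}},\qquad p(z)\Big(1\wedge\frac{|z|}L\Big)^2\le\frac{Cw_1(z)}{L^{\gamma}},\qquad\sum_zp(z)\frac{|z|}n\le\frac C{n^{\gamma/2}} .
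\end{equation}

\subsection{Fields and atoms}
Define $V_{x,z}$ to be zero except in the following cases, where $y=x+z$:
\begin{align*}
V_{x,0}&=\tau_xh-\nu[\tau_xh]-\Phi'(\rho(x))\bar\eta_x&&(\gamma\ge1),\\
V_{x,z}&=j_{x,y}-\nu[j_{x,y}]-\alpha(\rho(y),\rho(x))\bar\eta_y+\alpha(\rho(x),\rho(y))\bar\eta_x&&(\gamma<1,\ |z|>2r_0).
\end{align*}
A \emph{field of size $\kappa$ and profile $\varpi$} is a sum $U=\sum_{x,z}U_{x,z}$, where $U_{x,z}$ has $\nu$-mean zero, depends on $B(\{x,x+z\},r_0)$, and is bounded by $\kappa\, w_1(z)(\varpi(x)+\varpi(x+z))$. It is \emph{quadratic} if each $U_{x,z}$ is a multiple of $V_{x,z}$, with a coefficient obeying the same bound.

An \emph{atom} of radius $R$ at $(y,z)$ is a sum $\sa=R^{-d/2}\sum_{x\in B(y,R)}u_x$, where $|u_x|\le1$, $\nu[u_x]=0$, and $u_x$ depends on $B(\{x,x+z\},r_0)$. It is \emph{quadratic} if $u_x=\lambda(x)V_{x,z}$ with $|\lambda|\le1$. It is \emph{linear} if $u_x=\lambda(x)\bar\eta_x$ with $|\lambda|\le1$ and $|\nabla\lambda|\le1/R$. The $u_x$ split into a bounded number of independent families, so Hoeffding's inequality gives
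\begin{equation}\label{subg}
\nu[e^{c\sa^2}]\le2 .
\end{equation}
Suppose that $\varpi$ changes by a bounded factor over distances $R$. Averaging over balls, a field of size $\kappa$ can be written as
\begin{equation}\label{atoms}
U=C\kappa R^{-d/2}\sum_{y,z}w_1(z)\big(\varpi(y)+\varpi(y+z)\big)\,\sa_{y,z},
\end{equation}
with atoms that are quadratic if $U$ is. For $\varpi=R^{d/2}w_R(\cdot-x_0)$ the sum of the coefficients is $\preceq\kappa$.

Let $\cG_R(x_0)$ be the set of smooth functions supported within distance $R$ of $x_0$ and such that $|\partial^lG|\le R^{-d/2-l}$ for $l\le d+4$, where $\partial^l$ is any derivative of order $l$. The next two lemmas are proved in Appendices \ref{a:lin} and \ref{a:disc}.

\begin{lem}\label{l:ker}
Let $r\le R\le R_*$ and $G\in\cG_R(x_0)$. Let $G_s$ solve $\partial_sG_s+\cA_sG_s=0$ with $G_t=G$, and put $L_s=R+(t-s)^{1/\gamma}$. Then $|\partial^lG_s(x)|\preceq R^{d/2}L_s^{-l}w_{L_s}(x-x_0)$ for $l\le2$.
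\end{lem}

\begin{lem}\label{l:drift}
Let $1\le L\le Cn$, and let $\varpi$ be a constant or a multiple of $w_L(\cdot-x_0)$. If $|\partial^lG|\le L^{-l}\varpi$ for $l\le2$, then
\[
(\partial_t+\cL)Y_t(G)-Y_t(\cA_tG)=v+U+U' .
\]
Here $v$ is a number with $|v|\le Cn^{-\gamma-\gamma'}\sum_x\varpi(x)$, $U$ is a quadratic field of size $\preceq L^{-\gamma}$, and $U'$ is a field of size $\preceq L^{-\gamma-\gamma'}$. Both fields have profile $\varpi$.
\end{lem}

Since $w_{L_s}\le w_R$, in the situation of Lemma \ref{l:ker} we obtain, with $\varpi=R^{d/2}w_R(\cdot-x_0)$,
\begin{gather}
|G_s(x+z)-G_s(x)|\preceq(1\wedge|z|/L_s)\,(\varpi(x)+\varpi(x+z)),\label{incr}\\
(\partial_s+\cL)Y_s(G_s)=v_s+U_s+U_s'.\label{drift}
\end{gather}
In \eqref{drift}, $|v_s|\preceq L_s^{-\gamma}$, the field $U_s$ is quadratic of size $\preceq L_s^{-\gamma}$, and $U_s'$ has size $\preceq n^{-c}L_s^{-\gamma}$. Note also that $\int_0^tL_s^{-\gamma}ds\preceq1$.

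\subsection{Tilted marginals}
Let $\zeta$ be a bounded function of the trajectory up to a time $t_1\le T_n$, and let $\zeta_t$ be its conditional expectation given the past at time $t$. By the martingale representation theorem for jump processes, there are predictable processes $\zeta^b_t$ giving the value of $\zeta_t$ if the bond $b$ is exchanged at time $t$. If that exchange has no effect, $\zeta^b_t=\zeta_{t-}$. The signed measures $\xi_t[F]=\E[\zeta F(\eta_t)]$ satisfy, for almost every $t$,
\begin{equation}\label{fwd}
\frac d{dt}\xi_t[F]=\sum_bp_b\,\E[c_b\,\zeta^b_t\,\nabla_bF(\eta_t)].
\end{equation}
Let $f_\Lambda$ be the density of $\xi_t$ with respect to $\nu_t$ on the sites of $\Lambda$. We consider two settings.

\smallskip\noindent\textbf{(Ent)} Here $\zeta=\mathbf 1_E/\Pp(E)$ for an event $E$, and $H=-\log\Pp(E)$. We put
\[
S_t(\Lambda)=\nu_t[f_\Lambda\log f_\Lambda],\qquad\varphi_\Lambda=\sqrt{f_\Lambda},\qquad I_b=\E\big[c_b\big(\zeta^b_t\log(\zeta^b_t/\zeta_t)-\zeta_t^b+\zeta_t\big)\big].
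\]
\textbf{(Var)} Here $\E\zeta=0$, $\E\zeta^2\le1$, $|\zeta|\le n^{2d}$ and $t_1=T_n$. We put $H=1$ and
\[
S_t(\Lambda)=\|f_\Lambda\|_2^2,\qquad\varphi_\Lambda=f_\Lambda,\qquad I_b=\E[c_b(\zeta_t^b-\zeta_t)^2].
\]
\emph{All statements in the setting (Var) use Theorem \ref{t:le}, and concern unions of boundedly many balls of radius at most $Cr^3$. The proof of Theorem \ref{t:le} uses only the setting (Ent).}

In both settings, It\^o's formula for $\zeta_t\log\zeta_t$ or $\zeta_t^2$ and Jensen's inequality give
\begin{equation}\label{budget}
S_0(\T_n)+\int_0^{t_1}\sum_bp_bI_b\,dt\le H .
\end{equation}
If $\Lambda\subset\Lambda'$, then $\|\varphi_{\Lambda'}-\varphi_\Lambda\|_2^2\le S(\Lambda')-S(\Lambda)$. Since $\nu_t$ is a product measure, for disjoint sets $A_i$ we have
\begin{equation}\label{super}
\sum_i\big[S(\Lambda\cup A_i)-S(\Lambda)\big]\le S\Big(\Lambda\cup\bigcup_iA_i\Big)-S(\Lambda).
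\end{equation}
This is the subadditivity of conditional entropy in (Ent), and Bessel's inequality in (Var).

For $\Lambda\supset\bar b$ let $D_b(\Lambda)=\nu_t[c_b(\nabla_b\varphi_\Lambda)^2]$, which increases with $\Lambda$ by convexity. Define
\begin{gather*}
\cD_t(\Lambda)=\sum_{\bar b\subset\Lambda}p_bD_b(\Lambda),\qquad\cE(X,R)=\sup_{t}S_t(B(X,R))+\sup_{|J|\le R^\gamma}\int_J\cD_t(B(X,R))\,dt,\\
\cT_t(X,R)=\sum_{x\in X}\sum_z\psi_R(z)\,S_t\big(B(X\cup\{x+z\},3R)\big),\qquad\psi_R(z)=R^{\gamma/2}(R+|z|)^{-d-\gamma/2},
\end{gather*}
where $t\le t_1$ and $J$ runs over subintervals of $[0,t_1]$. Cutting time into intervals of length $R^\gamma$ gives
\begin{equation}\label{time}
\int_0^tL_s^{-\gamma}\big[(S_s+R^\gamma\cD_s)(B(X,2R))\big]^{1/2}ds\preceq\cE(X,2R)^{1/2}.
\end{equation}

In (Ent) put $Z_b=I_b$. In (Var) put $Z_b=n^{\ve_0}I_b+n^{-10d}$, with $\ve_0>0$ arbitrary. For $F$ depending on $\Lambda\supset\bar b$, we then have in (Var)
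\begin{equation}\label{force}
\big|\E[c_b(\zeta^b_t-\zeta_t)F(\eta_t)]\big|\le Z_b^{1/2}\,\nu_t[c_bF^2]^{1/2}.
\end{equation}
Indeed, let $g$ be the density of the law of $\eta_t$ on $\Lambda$. On $\{g\le n^{\ve_0}/2\}$ use the Cauchy--Schwarz inequality. On the complement use $|\zeta^b_t-\zeta_t|\le2n^{2d}$, together with the fact that $\|g\mathbf 1\{g>n^{\ve_0}/2\}\|_2$ decays faster than any power of $n$, by Theorem \ref{t:le}.

\subsection{The Caccioppoli inequality}

\begin{prop}\label{p:cacc}
For every $q$ and $\kappa>1$ there are $c,C>0$ such that, for $|X|\le q$, $r\le R\le R_*$, $s\le t\le t_1$ and $\ve\in(0,1)$,
\begin{multline}\label{cacc}
S_t(B(X,R))+c\int_s^t\cD(B(X,R))\le S_s(B(X,2R))+(\kappa+C\ve)\int_s^t\sum_{b\cap B(X,2R)\ne\emptyset}p_bZ_b\\
+C\ve\int_s^t\cD(B(X,3R))+\frac C{\ve R^\gamma}\int_s^t\big(\cT(X,R)+\iota\big),
\end{multline}
where $\iota=1$ in (Ent) and $\iota=0$ in (Var).
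\end{prop}

\begin{proof}
In (Ent) we may assume $f_\Lambda>0$. Indeed, replacing $\zeta$ by $(1-\delta)\zeta+\delta$ does not increase $I_b$, and we can let $\delta\to0$ at the end.

\emph{Step 1: one bond.} Let $\Lambda=B(X,\varrho)$ with $R<\varrho\le2R$. Put $g=f_\Lambda$, $F=f_{\Lambda\cup\bar b}$ and $\Delta_b=S(\Lambda\cup\bar b)-S(\Lambda)$. By \eqref{fwd},
\[
\frac d{dt}S(\Lambda)=\sum_{b\cap\Lambda\neq\emptyset}p_b\Theta_b+O(|\Lambda|n^{-\gamma})\,\mathsf e,
\]
where $\Theta_b=\E[c_b\zeta^b\nabla_b\log g]$ and $\mathsf e=1$ in (Ent), while $\Theta_b=2\E[c_b\zeta^b\nabla_bg]$ and $\mathsf e=S(\Lambda)$ in (Var). We claim that
\begin{align}
\Theta_b&\le\kappa Z_b-c\,\nu[c_b(\nabla_b\varphi_\Lambda)^2]+C\Delta_b,\label{I}\\
\Theta_b&\le C\lambda\big(Z_b+D_b(\Lambda\cup\bar b)\big)+C\Delta_b/\lambda\qquad\text{for all }\lambda\ge2,\label{II}
\end{align}
up to an error $C|b|/n$ in (Ent) and $CS(\Lambda\cup\bar b)|b|/n$ in (Var).

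In (Var), let $u_1,u_2,u_3$ be the norms of $\nabla_bF$, $\nabla_bg$ and $\nabla_b(F-g)$ in $L^2(c_b\nu)$. Then $u_2\le u_1+u_3$ and $u_3^2\le C\Delta_b$. By \eqref{force} and the change of variables $\eta\mapsto\eta^b$, up to the stated error,
\[
\Theta_b\le-\nu[c_b\nabla_bF\,\nabla_bg]+2Z_b^{1/2}u_2 .
\]
The first term is at most $-u_2^2+u_2u_3$, and also at most $u_1u_2$. Young's inequality gives the claim.

In (Ent), denote values at $\eta^b$ by a prime, and let $\omega=(g'/g)^{1/\lambda}$ with $\lambda>1$. The inequality $uv\le\lambda(u\log\frac u{u_0}-u+u_0)+\lambda u_0(e^{v/\lambda}-1)$ gives $\Theta_b\le\lambda I_b+\lambda\nu[c_bF(\omega-1)]$. Note that $F\le Cg$, since $|\bar b|$ is bounded. Pair $\eta$ with $\eta^b$, labelled so that $g'\ge g$, and give both the weight $\nu(\eta^b)$. This costs at most $C|b|/n$ in total, because $\lambda g(\omega-1)\le g'$. The pair then contributes $\nu(\eta^b)c_b$ times
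\[
\mathsf T=\lambda\big[F(\omega-1)+F'(\omega^{-1}-1)\big].
\]
Put $u_1=|\sqrt{F'}-\sqrt F|$, $u_2=\sqrt{g'}-\sqrt g$ and $u_3=|\sqrt F-\sqrt g|+|\sqrt{F'}-\sqrt{g'}|$. Then $u_2\le u_1+u_3$ and $\nu[u_3^2]\le C\Delta_b$.

For $\lambda\ge2$ write $\mathsf T=\lambda(1-\omega^{-1})(F-F')+\lambda F(\omega-1)^2/\omega$. We have $F-F'\le C\sqrt g\,u_1$ and $\lambda(\omega-1)\le2u_2/\sqrt g$. Hence $\mathsf T\le Cu_1u_2+Cu_2^2/\lambda\le C\lambda u_1^2+Cu_3^2/\lambda$, which gives \eqref{II}.

For $\lambda=\kappa$, with $s_0=g/g'$, write
\[
\mathsf T=-\kappa g'(1-s_0^{1/\kappa})(1-s_0^{1-1/\kappa})+\kappa(F-g)(\omega-1)-\kappa(F'-g')(1-\omega^{-1}).
\]
The first term is at most $-(1-1/\kappa)u_2^2$, and the third is at most $Cu_2u_3$. If $s_0$ is below a small constant, the second term is at most $Cg's_0^{1-1/\kappa}\le\frac12(1-1/\kappa)u_2^2$. Otherwise it is at most $Cu_2u_3$. This gives \eqref{I}.

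\emph{Step 2: averaging over the radius.} Take $\varrho$ uniform among the integers of $(R,2R]$. Say that $b$ is cut if it meets $\Lambda$ and $\bar b\not\subset\Lambda$. This has probability at most $C|b|/R$. For cut bonds with $|b|\le\ve R/2$ use \eqref{II} with $\lambda=\ve R/|b|$. For all other bonds use \eqref{I}; note that $\Delta_b=0$ if $\bar b\subset\Lambda$. After averaging and integrating in time we obtain \eqref{cacc}, except that its last integrand is replaced by the errors and by
\[
\frac C\ve\sum_zp(z)\Big(1\wedge\frac{|z|}R\Big)\,\mathbf E_\varrho\sum_{x\in\Lambda}\Delta_{\{x,x+z\}} .
\]
For fixed $z$, the sets $\bar b$ split into a bounded number of disjoint families, so \eqref{super} applies. If $|z|\le R/2$, the inner sum is at most $C[S(B(X,\varrho+|z|+r_0))-S(B(X,\varrho))]$. Its average over $\varrho$ is at most $C|z|R^{-1}S(B(X,3R))$. If $|z|>R/2$, the inner sum is at most $C\sum_{x\in X}S(B(X\cup\{x+z\},3R))$. By \eqref{pz}, the display is at most $C\ve^{-1}R^{-\gamma}\cT$.

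In (Ent) the errors add up to at most $CR^dn^{-\gamma/2}\le R^{-\gamma}$. In (Var) they are at most $CR^{-\gamma}\cT$, because $R^{d+1}/n\le R^{-\gamma}$, and $R^dp(z)|z|/n\le CR^{-\gamma}\psi_R(z)$ for $|z|>R/2$.
\end{proof}

Average \eqref{cacc} over $s\in[t-2R^\gamma,t-R^\gamma]$, or take $s=0$ if $t<2R^\gamma$. Since $S(B(X,2R))\le C\cT$, this yields
\begin{multline}\label{cacc2}
\cE(X,R)\le CS_0(B(X,2R))+C\int_0^{t_1}\sum_{b\cap B(X,2R)\ne\emptyset}p_bZ_b\\+C\ve\,\cE(X,3R)+\frac C\ve\sup_{|J|\le R^\gamma}R^{-\gamma}\int_J(\cT(X,R)+\iota).
\end{multline}

\subsection{Mixing in cells}
Let $\Lambda$ be a union of disjoint $\ell$-boxes $Q$, called \emph{cells}, contained in boundedly many balls of radius $CR_*$. Put $\Lambda^+=B(\Lambda,2r_0)$. Let $\eta^Q$ and $\rho^Q$ be the averages of $\eta$ and $\rho_t$ on $Q$, and let $\sigma_Q=|Q|^{1/2}(\eta^Q-\rho^Q)$. Let $\Pi$ be the conditional expectation under $\nu$ given all the $\eta^Q$. On $\Lambda$, the measure $\nu$ has density $1+O(n^{-1/2})$ with respect to the product measure with density $\rho^Q$ in each cell. So its conditional laws are uniform up to the same factor.

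Fix $\theta=\theta_0^{|\mathcal C|}/4$. A configuration is \emph{regular} at time $t$ if it belongs to $\cM(Q,\theta)$ and satisfies $|\eta^Q-\rho^Q|\le\ell_*^{-1/4}$, for every $\ell_*$-box $Q$. By partitioning, the same then holds for all larger boxes.

\begin{lem}\label{l:mix}
In (Ent), if $\ell\ge\ell_*$ and $\xi_t$ is carried by regular configurations, then
\[
\nu[f_\Lambda\log(f_\Lambda/\Pi f_\Lambda)]\le C\ell^\gamma\cD(\Lambda^+).
\]
In (Var), if $\ell\ge r^{1/2}$, then
\[
\|f_\Lambda-\Pi f_\Lambda\|_2^2\le C\sum_Q\frac1{|Q|}\sum_{b\subset Q}\|\nabla_bf_\Lambda\|_2^2\le C\ell^\gamma\cD(\Lambda^+)+n^{-10d}.
\]
\end{lem}

\begin{proof}
Apply (M) to $\varphi_{\Lambda^+}$, multiplied by the indicator that fixes the number of particles in $B(Q,r_0)$ and the configuration outside it. On such a set $\nu$ is uniform up to a factor $2$. Together with Jensen's inequality, this gives
\[
\sum_Q\frac1{|Q|}\sum_{b\subset Q}\nu\big[\mathbf 1_{\cM(Q,\theta)}(\nabla_b\varphi_\Lambda)^2\big]\le C\ell^\gamma\cD(\Lambda^+).
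\]
In (Ent) the indicator can be removed at the cost of a constant, since $\varphi_\Lambda$ vanishes outside $\cM(Q,\theta)$. In (Var) it can be removed at the cost of $n^{-10d}$, since $\nu(\cM(Q,\theta)^c)\le Ce^{-c\ell}$ and $\|f_\Lambda\|_4\le Cn^{2d}$.

For the uniform measure on configurations with a given number of particles in $Q$, the variance of $\varphi$ is at most $C|Q|^{-1}\sum_{b\subset Q}E(\nabla_b\varphi)^2$. The same bound holds for the entropy of $\varphi^2$ if the density is bounded away from $0$ and $1$ \cite{LY}. Both inequalities tensorize over cells and are stable under bounded changes of measure.
\end{proof}

\begin{lem}\label{l:split}
Let $\sa$ be a quadratic atom of radius $R\in[r,R_*]$. Partition $\T_n$ into $\ell$-boxes with $\ell=R^{3/4}$, and take as cells a family that covers the sites on which $\sa$ depends. Then $\sa=\sa'+\sa''$, where
\[
\nu[\exp(c\ell\,\sa''^2)]\le2,\qquad|\Pi\sa'|\le CR^{-d/2}\sum_Q(\sigma_Q^2+1),
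\]
and the sum is over the $O(R^{d/4})$ cells on which $\sa$ depends.
\end{lem}

\begin{proof}
Put in $\sa''$ the $O(R^d/\ell)$ terms for which $B(x,r_0)$ or $B(x+z,r_0)$ is not contained in a single cell. The first bound follows as \eqref{subg} did. For another term, let $Q,Q'$ be the cells of $x$ and $x+z$. Comparing sampling with and without replacement, $\Pi\tau_xh=\Phi(\eta^Q)+O(\ell^{-d})$ and $\Pi j_{x,x+z}=\bar\jmath(\eta^Q,\eta^{Q'})+O(\ell^{-d})$. The definition of $V$ subtracts the first-order Taylor expansion of these functions, up to $O(\ell/n)$. Hence $|\Pi V_{x,z}|\le C\ell^{-d}(\sigma_Q^2+\sigma_{Q'}^2+1)$, and we sum over $x$.
\end{proof}

\section{Local equilibrium}\label{s:le}

Let $\tau$ be the first time at which the configuration is not regular. In this section we work in (Ent), with
\[
E\subset\{\tau>t_1\},\qquad H\le R_*^d .
\]
Thus $\xi_t$ is carried by regular configurations for $t\le t_1$. We often use the entropy inequality in this form: if $U$ depends on $\Lambda$ and $\nu[e^U]\le2$, then $\xi[U]\le S(\Lambda)+1$.

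\begin{lem}\label{l:static}
Let $\Lambda$ be a union of cells of side $\ell\ge\ell_*$.
\begin{enumerate}
\item[(a)] $S(\Lambda)\le C\ell^\gamma\cD(\Lambda^+)+C\sum_Q(\xi[\sigma_Q^2]+\log n)$.
\item[(b)] If the number of cells is bounded, $\Lambda_0\subset\Lambda$ and $|\Lambda_0|\le\delta\ell^d$ with $\delta\le1/2$, then
\[S(\Lambda_0)\le C\ell^\gamma\cD(\Lambda^+)+C\sqrt\delta\,S(\Lambda)+C.\]
\item[(c)] A quadratic atom of radius $R=R_*$ at $(y,z)$ satisfies
\[\xi[\sa^2]\le C+n^{-c}(S+R^\gamma\cD)(B(\{y,y+z\},2R)).\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathbf k$ be the vector of particle numbers in the cells, and let $\mathsf J=\nu[f_\Lambda\log(f_\Lambda/\Pi f_\Lambda)]$. This is the conditional relative entropy given $\mathbf k$, and Lemma \ref{l:mix} bounds it.

(a) By the chain rule, $S(\Lambda)\le\mathsf J+\xi[-\log\nu(\mathbf k)]$. By Stirling's formula, $-\log\nu(\mathbf k)\le C\sum_Q(\sigma_Q^2+\log n)$.

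(b) By convexity of the entropy, and since restriction to $\Lambda_0$ decreases it,
\[
S(\Lambda_0)\le\mathsf J+\xi\Big[\log\frac{\nu(\eta|_{\Lambda_0}\mid\mathbf k)}{\nu(\eta|_{\Lambda_0})}\Big].
\]
Up to $O(1)$ we may take $\nu$ homogeneous in each cell. In the cell $Q$, compare numerator and denominator with the Bernoulli measure of density $\eta^Q$. The ratio of the numerator to this measure is a ratio of two binomial probabilities. The upper one is at most $C|Q|^{-1/2}$, since $|Q\setminus\Lambda_0|\geq|Q|/2$, and the lower one is at least $c|Q|^{-1/2}$. By $\log u\le u-1$, the logarithm of the ratio of this measure to the denominator is at most
\[
\frac{\eta^Q-\rho^Q}{\rho^Q(1-\rho^Q)}\sum_{x\in Q\cap\Lambda_0}(\eta_x-\rho^Q)\le C\sqrt\delta\,(\sigma_Q^2+\tilde\sigma_Q^2),
\]
where $\tilde\sigma_Q$ is the last sum divided by $(\delta\ell^d)^{1/2}$. Both $\sigma_Q$ and $\tilde\sigma_Q$ satisfy \eqref{subg}, and the entropy inequality concludes.

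(c) Use Lemma \ref{l:split}, with $\ell=R^{3/4}$. First, $\xi[\sa''^2]\le C(S+1)/\ell$. Next, a transposition changes $\sa'$ by $O(R^{-d/2})$, and $O(R^d)$ sites are involved. By Azuma's inequality for random permutations, $\Pi\exp(c(\sa'-\Pi\sa')^2)\le2$. The conditional entropy inequality gives $\xi[(\sa'-\Pi\sa')^2]\le C(\mathsf J+1)\le C+CR^{3\gamma/4}\cD$.

Finally let $\Xi=\sum_Q\sigma_Q^2$. By independence of the cells, $\xi[(\Xi-C_1R^{d/4})_+]\le C(S+1)$ for a large $C_1$. On regular configurations $\Xi\le CR^d\ell_*^{-1/2}$. Hence $\xi[(\Pi\sa')^2]\le C+C\ell_*^{-1/2}(S+1)$.
\end{proof}

We first bound the energy at the scale $R_*$, with a small loss.

\begin{prop}\label{p:crude}
For every $q$, $e_q:=\max_{|X|\le q}\cE(X,R_*)\preceq H+1$.
\end{prop}

\begin{proof}
Let $R=R_*$. A ball of radius $CR$ is covered by boundedly many balls of radius $R$. Below, $q'$ is a large integer depending only on $q$.

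Let $G\in\cG_R(x_0)$, and let $G_s$ be as in Lemma \ref{l:ker}. By \eqref{drift},
\[
Y_t(G)=\big(Y_0(G_0)+M_t\big)+\int_0^t(v_s+U_s+U'_s)\,ds,
\]
where $M$ is a $\Pp$-martingale. By Lemma \ref{l:ker}, \eqref{incr} and \eqref{pz}, the term in parentheses is a sum of martingale increments $\preceq R^{-d/2}$, with total bracket $\preceq1$. By Bernstein's inequality it exceeds $u$ in absolute value with probability at most $2\exp(-n^{-\ve}\min\{u^2,uR^{d/2}\})$, for any fixed $\ve>0$. Since $\zeta\le e^H$ and $H\le R^d$, its second moment under $\zeta\Pp$ is $\preceq H+1$.

Decompose $U_s$ and $U'_s$ by \eqref{atoms}. Use Lemma \ref{l:static}(c) for the quadratic atoms, and $\xi[\sa^2]\le C(S+1)$ for the others. Minkowski's inequality and \eqref{time} give
\begin{equation}\label{second}
\xi_t[Y_t(G)^2]\preceq H+1+n^{-c}e_{q'} .
\end{equation}

Let $\delta=n^{-\ve}$ with $\ve$ small, and let $Q$ be a $\delta R$-box. Let $G$ be $|Q|^{-1/2}$ times a smooth cutoff supported in $Q$, equal to $1$ except on a fraction $\delta^{d+\gamma}$ of $Q$. We can arrange that $\delta^{C_0}G\in\cG_R(x_0)$, with $C_0=C_0(d,\gamma)$. By the entropy inequality, $\xi[(\sigma_Q-Y(G))^2]\le C\delta^{d+\gamma}(e_{q'}+1)$.

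Cover each set appearing in $\cT(X,R)$ by $O(\delta^{-d})$ such cells. Lemma \ref{l:static}(a) and \eqref{second} give, for $|J|\le R^\gamma$,
\[
R^{-\gamma}\int_J\cT(X,R)\le C\delta^\gamma e_{q'}+\delta^{-2C_0-d-1}\big(H+1+n^{-c}e_{q'}\big).
\]
Insert this in \eqref{cacc2}, with its parameter equal to $\delta^{\gamma/2}$, and use \eqref{budget}. For $\ve$ small we get
\[
e_q\le n^{C_2\ve}(H+1)+n^{-\ve\gamma/4}e_{q'},\qquad C_2=C_2(d,\gamma).
\]
Trivially $e_q\le C_qR^{d+\gamma}$ for every $q$. A bounded number of iterations therefore gives $e_q\le Cn^{C_2\ve}(H+1)$.
\end{proof}

Passing to a smaller scale removes the loss and produces the sharp constant.

\begin{prop}\label{p:sharp}
For all $q$ and $\kappa_0>1$ there is $C$ such that $S_t(B(X,\ell_*))\le\kappa_0H+C$ for $|X|\le q$ and $t\le t_1$.
\end{prop}

\begin{proof}
Let $\mathsf s(R)$ and $\mathsf d(R)$ be the maxima over $|X|\le q$ of the two terms of $\cE(X,R)$. For $\beta\in(0,\gamma/4]$ and $C_1\geq1$, to be chosen, put
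\[
\mathsf v(R)=H+C_1+n^{a\beta/4}(H+1)(R/R_*)^\beta .
\]
Let $\mathfrak s$ and $\mathfrak d$ be the maxima of $\mathsf s/\mathsf v$ and $\mathsf d/\mathsf v$ over $[\ell_*,R_*]$. By Proposition \ref{p:crude}, both ratios are at most $1$ when $R$ is at least a fixed multiple of $R_*$. So below we may assume that $R/R_*$ is as small as we wish. The constants $C$ will not depend on $\beta$ or $C_1$.

If $3R+|z|\le R_*$, we use $B(X\cup\{x+z\},3R)\subset B(X,3R+|z|)$. Otherwise we use Proposition \ref{p:crude} with $q+1$ balls. Since $\beta\le\gamma/4$, this gives $\cT(X,R)\le C(\mathfrak s+1)\mathsf v(R)$. Then \eqref{cacc2}, with a small constant $\ve$, gives
\begin{equation}\label{ds}
\mathfrak d\le C(\mathfrak s+1).
\end{equation}

Fix $X,R,t$ and large constants $M,N$, and put $R_2=5M^22^NR$. Suppose first that $t\ge(2^NR)^\gamma$. The integral of $\cD_{t-u}(B(X,R_2))$ over $u\in[R^\gamma,(2^NR)^\gamma]$ is at most $\mathsf d(R_2)$. So for some $u$ in this interval,
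\[
u\,\cD_{t-u}(B(X,R_2))\le C\,\mathsf d(R_2)/N .
\]
Let $R_1=Mu^{1/\gamma}$. Apply Lemma \ref{l:static}(b) to $\Lambda_0=B(X,2R_1)$, with cells of side $MR_1$. We obtain
\[
S_{t-u}(B(X,2R_1))\le CM^{2\gamma}\mathsf d(R_2)/N+CM^{-d/2}\mathsf s(R_2)+C .
\]
Now apply \eqref{cacc} at radius $R_1$ on $[t-u,t]$, where $u/R_1^\gamma=M^{-\gamma}$. Using \eqref{budget} and \eqref{ds},
\[
S_t(B(X,R))\le(\kappa+C\ve)H+C+C\Big(\ve+\frac1{\ve M^\gamma}+\frac1{M^{d/2}}+\frac{M^{2\gamma}}N\Big)(\mathfrak s+1)\,\mathsf v(R_2).
\]
If $t<(2^NR)^\gamma$, the same bound follows from \eqref{cacc} on $[0,t]$ at radius $M2^NR$, and \eqref{budget}.

Given $\delta>0$, choose successively $\kappa$ close to $1$, then $\ve$, $M$ and $N$, then $\beta$ so small that $\mathsf v(R_2)\le2\mathsf v(R)$, and finally $C_1$. We get $\mathfrak s\le1+\delta+\delta(\mathfrak s+1)$. Since $\mathsf v(\ell_*)=H+C_1+o(1)(H+1)$, the proposition follows.
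\end{proof}

\begin{proof}[Proof of Theorem \ref{t:le}]
Let $A\neq\emptyset$ be a set of configurations that depends on $q$ balls of radius $\ell_*$. We claim that for every $\kappa>1$,
\begin{equation}\label{ac}
\Pp(\tau>t_1,\ \eta_{t_1}\in A)\le C\,\nu_{t_1}(A)^{1/\kappa}.
\end{equation}
Let $E$ be the event on the left. If $H>R_*^d$ there is nothing to prove, since $\nu_{t_1}(A)\ge e^{-C\ell_*^d}$. Otherwise Proposition \ref{p:sharp} applies. As $\xi_{t_1}(A)=1$, the local entropy at time $t_1$ is at least $-\log\nu_{t_1}(A)$, and \eqref{ac} follows.

For an $\ell_*$-box $Q$, let $A_{Q,t}$ be the event that $|\eta^Q-\rho^Q_t|>\frac12\ell_*^{-1/4}$ or $\eta\notin\cM(Q,2\theta)$. Its $\nu_t$-probability is at most $Ce^{-c\ell_*^{1/2}}$. Consider a time grid of mesh $1/n$. If $\tau\le T_n$, one of three things happens:
\begin{itemize}
\item some $A_{Q,0}$ occurs at time $0$;
\item at some grid time $t<\tau$, some $A_{Q,t}$ occurs;
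\item in some grid interval, at least $c\ell_*^{3/4}$ jumps touch some $\ell_*$-box.
\end{itemize}
The number of jumps in the last case is dominated by a Poisson variable of mean one. There are polynomially many boxes and grid times, so \eqref{ac} gives $\Pp(\tau\le T_n)\le Ce^{-c\ell_*^{1/2}}$.

If $A\ne\emptyset$ depends on $q$ balls of radius $n^{a_0}$, then $\nu_t(A)\ge e^{-C\ell_*^{1/4}}\ge\Pp(\tau\le T_n)$. Therefore $\Pp(\eta_t\in A)\le C\nu_t(A)^{1/\kappa}$. Applied to the set where the density exceeds $u$, this shows that the set has $\nu_t$-measure at most $(C/u)^{\kappa/(\kappa-1)}$. Since $\kappa>1$ is arbitrary, the theorem follows.
\end{proof}

\section{The Boltzmann--Gibbs principle}\label{s:bg}

We now work in (Var), with radii $R\in[r,r^3]$. Put
\[
\hat\cE(X,R)=\sum_{y\in\T_n}\cE(X+y,R).
\]
Theorem \ref{t:le} gives $S\le Cn^{4d}$, and hence the a priori bound
\begin{equation}\label{apriori}
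\hat\cE(X,R)\le n^{6d}.
\end{equation}
The aim is to improve it to the following.

\begin{prop}\label{p:key}
For every $q$, uniformly in $\zeta$ and in $|X|\le q$, we have $\hat\cE(X,2r)\preceq r^d$.
\end{prop}

We need three lemmas.

\begin{lem}\label{l:prod}
Let $F$ be the product of an atom $\sa$ at $(y,z)$ and of boundedly many linear atoms $\mathsf l_i$ at points $y_i$, all of radius $R$. Let $X$ consist of $y$, $y+z$ and the $y_i$. Then $|\xi[F]|\le CS(B(X,2R))^{1/2}$. If $\sa$ is quadratic, then
\[
|\xi[F]|\le n^{-c}\big[(S+R^\gamma\cD)(B(X,2R))\big]^{1/2}+n^{-4d}.
\]
\end{lem}

\begin{proof}
By \eqref{subg}, $\|F\|_2\le C$, which gives the first bound. For the second, cover the sites on which $F$ depends by cells of side $\ell=R^{3/4}$, with union $\Lambda$. Then
\[
|\xi[F]|\le C\|f_\Lambda-\Pi f_\Lambda\|_2+\|f_\Lambda\|_2\|\Pi F\|_2 .
\]
Lemma \ref{l:mix} bounds the first term. The coefficients of $\mathsf l_i$ are within $C(\ell/R)^{1/2}$, in $\ell^2$ norm, of their averages over cells. So $\|\mathsf l_i-\Pi\mathsf l_i\|_k\le C_k(\ell/R)^{1/2}$ for every $k$. By Lemma \ref{l:split}, $\|\Pi\sa\|_k\le C_k(R^{-d/4}+\ell^{-1/2})$. H\"older's inequality now gives $\|\Pi F\|_2\le CR^{-1/8}$.
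\end{proof}

For points $x_1,\dots,x_j$ define
\[
P(x_1,\dots,x_j;R)=\sup_{t\le T_n}\ \sup_{G_i\in\cG_R(x_i)}\Big|\xi_t\Big[\prod_{i=1}^jY_t(G_i)\Big]\Big| .
\]
The next lemma says that, up to a small fraction of the energy, a marginal is determined by these smooth polynomials.

\begin{lem}\label{l:comp}
For every $q$ there is $C_q$ with the following property. For every $\delta>0$ there are $N$ and $C$ such that, for $|X|\le q$, $R\le r^3/C_q$ and all $t$,
\[
S(B(X,R))\le\delta\,(S+R^\gamma\cD)(B(X,C_qR))+C\sum_{j=1}^N\ \sum_{x_1,\dots,x_j\in X}P(x_1,\dots,x_j;C_qR)^2+n^{-9d}.
\]
\end{lem}

\begin{proof}
If two of the balls with doubled radius intersect, delete one center and multiply the radius by $5$. After at most $q$ steps we have $X'\subset X$ and $R'\le5^qR$ such that $\Lambda=B(X',R')$ contains $B(X,R)$, and the balls $B(x,2R')$, $x\in X'$, are disjoint. Let $\Lambda'$ be their union. Put $C_q=3\cdot5^q$ and $\mathsf W=(S+R^\gamma\cD)(B(X,C_qR))+n^{-10d}$.

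Let $\bar\nu$ be a product measure whose density is constant on each ball of $\Lambda'$, equal to a value of $\rho_t$ there. Let $\bar f=\sum_{A\subset\Lambda'}v(A)\chi_A$ be the density of $\xi$ with respect to $\bar\nu$ on $\Lambda'$, expanded in the orthonormal basis of products of centered, normalized occupation variables. Replacing $f$ and $\nu$ by $\bar f$ and $\bar\nu$ in Lemma \ref{l:mix} changes the bounds there by a constant factor and by $O(R^d/n)\mathsf W$.

Let $x\in\Lambda$, and let $y\in\Lambda'\setminus\Lambda$ lie in the same ball of $\Lambda'$. Write $A^{x,y}=A\cup\{y\}\setminus\{x\}$. Then
\[
\sum_{x\in A\subset\Lambda}v(A)^2\le2\,\bar\nu\big[(\nabla_{\{x,y\}}\bar f)^2\big]+2\sum_{x\in A\subset\Lambda}v(A^{x,y})^2 .
\]
Average over $y$ and sum over $x$. The set $A^{x,y}$ determines $y$, and there are $O(R^d)$ choices of $x$. So Lemma \ref{l:mix}, with the balls of $\Lambda'$ as cells, gives
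\[
\sum_{A\subset\Lambda}|A|\,v(A)^2\le C\,\mathsf W .
\]
Thus the part of $\bar f_\Lambda$ of degree larger than $N$ has squared norm at most $C\mathsf W/N$.

Partition the balls of $\Lambda$ into cells of side $\delta_1R$. By Lemma \ref{l:mix}, $\bar f_\Lambda$ differs from its symmetrization over the cells by a function of squared norm at most $C\delta_1^\gamma\mathsf W+Cn^{-10d}$. Symmetrization preserves the degree. Fix $N$ large and $\delta_1$ small. It remains to bound the projection of $\bar f_\Lambda$ on the symmetric polynomials of degree at most $N$.

This space has bounded dimension. It has an orthonormal basis of products of Krawtchouk polynomials in the variables $\sigma_Q$, and their coefficients are bounded uniformly in $n$. As $\xi[1]=0$, the projection has norm at most $C\max|\xi[\sigma_{Q_1}\cdots\sigma_{Q_j}]|$, where $1\le j\le N$. Given $\delta_2>0$, smoothing the indicator of $Q$ gives $G_Q$ with $\|\sigma_Q-Y(G_Q)\|_{2N}\le\delta_2$, and $G_Q$ is a bounded multiple of an element of $\cG_{C_qR}(x)$ for some $x\in X$. Replacing each $\sigma_Q$ by $Y(G_Q)$ costs $C\delta_2\mathsf W^{1/2}$, with $C$ independent of $\delta_2$. Take $\delta_2$ small.
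\end{proof}

Smooth polynomials, in turn, are controlled by the linearized equation.

\begin{lem}\label{l:poly}
For every $j$ and all $x_1,\dots,x_j$,
\[
\sum_yP(x_1+y,\dots,x_j+y;R)^2\preceq R^d+n^{-c}\max_{|X|\le j+1}\hat\cE(X,2R).
\]
\end{lem}

\begin{proof}
Fix $t$ and $G_i\in\cG_R(x_i)$, and let $G_{i,s}$ and $L_s$ be as in Lemma \ref{l:ker}. For $A\subset\{1,\dots,j\}$ put $F_A=\prod_{i\in A}Y_s(G_{i,s})$ and $u_A(s)=\xi_s[F_A]$. Note that $u_\emptyset=0$. By \eqref{fwd},
\begin{equation}\label{hier}
u_A'(s)=\sum_{\emptyset\ne A'\subset A}\xi_s[F_{A\setminus A'}W_{A'}]+\sum_bp_b\,\E\big[c_b(\zeta^b_s-\zeta_s)\nabla_bF_A\big],
\end{equation}
where $W_{\{i\}}=(\partial_s+\cL)Y_s(G_{i,s})$, and $W_{A'}=\sum_bp_bc_b\prod_{i\in A'}\nabla_bY_s(G_{i,s})$ for $|A'|\ge2$.

Let $\varpi_i=R^{d/2}w_R(\cdot-x_i)$, so that $\varpi_i\le R^{-d/2}$. Every $W_{A'}$ has a decomposition as in \eqref{drift}, with profile $\varpi_i$ for some $i\in A'$. Indeed, for $|A'|\ge2$, \eqref{incr} and \eqref{pz} show that its mean is $\preceq L_s^{-\gamma}$ in absolute value, and that its centered part is a field of size $\preceq R^{-d/2}L_s^{-\gamma}$.

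By Lemma \ref{l:ker}, $Y_s(G_{i,s})$ is a sum of linear atoms at the points $y$, with coefficients $\preceq w_R(y-x_i)$. Expand all factors in \eqref{hier} into atoms. The majorants of the coefficients do not depend on $t$ or on the $G_i$, and they depend on $s$ only through the factor $L_s^{-\gamma}$. After normalization they define a random set $\mathbf X$ of at most $j+1$ points, whose law is covariant under translations of $(x_1,\dots,x_j)$. By Lemma \ref{l:prod} and \eqref{time}, the time integral of the absolute value of the first sum in \eqref{hier} is
\[
\preceq\sum_{A''\subsetneq A}\sup_s|u_{A''}(s)|+n^{-c}\,\mathbf E\big[\cE(\mathbf X,2R)^{1/2}\big]+n^{-4d}.
\]
In the same way, $|u_A(0)|\preceq\mathbf E[S_0(B(\mathbf X,2R))^{1/2}]$.

By \eqref{subg} and Theorem \ref{t:le}, atoms have bounded moments under $\Pp$. So every moment of $Y_s(G_{i,s})$ under $\Pp$ is $\preceq1$. Put $\omega_b=\sum_i\sum_{x\in b}w_R(x-x_i)$. By \eqref{incr}, $\E[(\nabla_bF_A)^2]^{1/2}\preceq R^{d/2}(1\wedge|b|/L_s)\,\omega_b$. By \eqref{pz},
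\[
\int_0^t\sum_bp_b(1\wedge|b|/L_s)^2\omega_b\,ds\preceq1 .
\]
Two applications of the Cauchy--Schwarz inequality bound the time integral of the last sum in \eqref{hier}. Induction on $|A|$ and Jensen's inequality then give
\[
P(x_1,\dots,x_j;R)^2\preceq n^{-c}\,\mathbf E\,\cE(\mathbf X,2R)+\mathbf E\,S_0(B(\mathbf X,2R))+R^d\int_0^{T_n}\sum_bp_bI_b\,\omega_b\,ds+n^{-8d}.
\]
Now sum over translations. The sum of $\omega_b$ over translations is $\preceq1$, so \eqref{budget} bounds the third term. For the second we use
\begin{equation}\label{init}
\sum_yS_0(\Lambda+y)\le|\Lambda|\,S_0(\T_n)\le|\Lambda| .
\end{equation}
This holds because the density of $\xi_0$ has mean zero, and each nonempty set in its orthogonal expansion lies in at most $|\Lambda|$ translates of $\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
\emph{Step 1: one step of the iteration.} Let $|X|\le q$ and $r\le R\le2r^2$. In \eqref{cacc2} take $\ve$ small, and then apply Lemma \ref{l:comp} to each set in $\cT$. Sum over translations, and use \eqref{budget}, \eqref{init} and Lemma \ref{l:poly}. We find a constant $C_q'$ such that, for every $\delta>0$, there is $q'$ with
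\begin{equation}\label{step}
\hat\cE(X,R)\le\delta\sum_{x\in X}\sum_z\psi_R(z)\,\hat\cE(X\cup\{x+z\},C_q'R)+n^{-c}\max_{|X'|\le q'}\hat\cE(X',C'_qR)+n^{2\ve_0}R^d .
\end{equation}
It is essential that $C'_q$ does not depend on $\delta$.

\emph{Step 2: the weight.} Let $\beta=\gamma/4$, and fix an integer $k$ with $r^{\beta k}\ge n^{6d}$. Fix $q$. For $0\le i<k$, let $\varrho_i(X,R)$ be the least $\varrho\ge R$ such that $X$ can be covered by $q+i$ balls of radius $\varrho$. These radii are nonincreasing in $i$. Put
\[
\mathsf w_q(X,R)=\prod_{i=0}^{k-1}\Big(\frac{\varrho_i(X,R)}r\Big)^{\beta},\qquad\mathfrak M_q=\max_{|X|\le q+k,\ r\le R\le r^3}\frac{\hat\cE(X,R)}{\mathsf w_q(X,R)} .
\]
Take $(X,R)$ attaining the maximum. Write $\varrho_i=\varrho_i(X,R)$ and $\varrho=\varrho_{k-1}$, so that $\mathsf w_q(X,R)\ge(\varrho/r)^{\beta k}$. If $\varrho\ge r^2$, then $\mathfrak M_q\le1$ by \eqref{apriori}.

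Otherwise, let $X_1$ be the set of centers of at most $q+k-1$ balls of radius $\varrho$ that cover $X$, each of them meeting $X$. Then $\hat\cE(X,R)\le\hat\cE(X_1,2\varrho)$, and we apply \eqref{step} to $(X_1,2\varrho)$.

Consider a set $X_2=X_1\cup\{x+z\}$ appearing there. It has at most $q+k$ points. The set $X_1$ is covered by $q+i$ balls of radius $2\varrho_i$. To cover $X_2$ we can either enlarge these balls by $|z|$, or use the cover with one ball fewer and add a ball for the new point. With $\varrho_{-1}=\infty$ and $D=\max\{|z|,\varrho\}$, this gives
\[
\frac{\varrho_i(X_2,2C'_{q+k}\varrho)}{\varrho_i}\le C\,\frac{\min\{\varrho_{i-1},\max\{\varrho_i,D\}\}}{\varrho_i}\le C\,\frac{\min\{\varrho_{i-1},D\}}{\min\{\varrho_i,D\}} .
\]
The product over $i$ telescopes, and therefore
\[
\mathsf w_q(X_2,2C'_{q+k}\varrho)\le C(1+|z|/\varrho)^\beta\,\mathsf w_q(X,R),
\]
with $C$ independent of $\delta$. Since $\beta<\gamma/2$, the sum $\sum_z\psi_{2\varrho}(z)(1+|z|/\varrho)^\beta$ is bounded. For $\delta$ small, the first term of \eqref{step} is thus at most $\frac12\mathfrak M_q\mathsf w_q(X,R)$.

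If $|X'|\le q'$, then $\mathsf w_{q'}(X',2C'_{q+k}\varrho)\le C(\varrho/r)^{\beta k}\le C\mathsf w_q(X,R)$. Also $\varrho^d\le r^d\mathsf w_q(X,R)$, because $\beta k\geq d$. We conclude that
\[
\mathfrak M_q\le Cn^{-c}\,\mathfrak M_{q'}+Cn^{2\ve_0}r^d .
\]
The exponent $c$ does not depend on $q$, and $\mathfrak M_q\le n^{6d}$ for every $q$. A bounded number of iterations gives $\mathfrak M_q\le Cn^{2\ve_0}r^d$. Since $\ve_0$ is arbitrary and $\mathsf w_q(X,2r)=2^{\beta k}$ for $|X|\le q$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bg}]
We may assume $\sup_t\|G_t\|_{C^2}\le1$. Apply Lemma \ref{l:drift} to $G(\cdot/n)$, with $L=n$ and $\varpi=1$. For macroscopic times $s<t$, let $J=[sn^\gamma,tn^\gamma]$. Then
\[
\cR^n_t(G)-\cR^n_s(G)=(t-s)\,n^{-d/2}(Z-\E Z),\qquad Z=\frac1{t-s}\int_J(U_u+U'_u)(\eta_u)\,du,
\]
and $|Z|\preceq n^d$. Take $\zeta=(Z-\E Z)/\max\{1,\operatorname{Var}(Z)^{1/2}\}$, which is admissible in (Var). Then $\operatorname{Var}(Z)^{1/2}\le\max\{1,\E[\zeta Z]\}$, and
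\[
\E[\zeta Z]=\frac1{t-s}\int_J\xi_u[U_u+U'_u]\,du .
\]
Decompose both fields by \eqref{atoms}, with radius $r$, and apply Lemma \ref{l:prod}. If $|J|\ge r^\gamma$, the Cauchy--Schwarz inequality and Proposition \ref{p:key} give
\[
\E[\zeta Z]\preceq1+n^{-c}r^{-d/2}\max_z\sum_y\cE(\{y,y+z\},2r)^{1/2}\preceq1+n^{d/2-c}.
\]
If $|J|<r^\gamma$, the first bound of Lemma \ref{l:prod} gives $\E[\zeta Z]\preceq n^{d/2}$, and in this case $t-s\le n^{-\gamma/2}$. In both cases, after decreasing $c$,
\[
\|\cR^n_t(G)-\cR^n_s(G)\|_{L^2(\Pp)}\le Cn^{-c}|t-s|^{3/4}.
\]
Kolmogorov's chaining argument yields the first statement.

For the second, let $\sum_x\lambda_x^2=1$ and $Z=\sum_x\lambda_x\tau_xg(\eta_t)$, and define $\zeta$ as before. Averaging over balls of radius $r$ and using $\xi_t[1]=0$,
\[
\E[\zeta Z]\le Cr^{-d}\sum_y\Big(\sum_{x\in B(y,r)}\lambda_x^2\Big)^{1/2}S_t(B(y,2r))^{1/2}\le Cr^{-d/2}\hat\cE(\{0\},2r)^{1/2}\preceq1 .\qedhere
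\]
\end{proof}

\appendix

\section{Properties of the linearized equation}\label{a:lin}

Here we use macroscopic units. Since $\alpha$ is a polynomial, $\cA_tG$ is a finite sum of terms $\phi_1[\mathsf L(\phi_2G)-G\,\mathsf L\phi_2]$ with smooth $\phi_1,\phi_2$. So $\cA_t$ is a pseudodifferential operator of order $\gamma$ on $\T^d$, with principal symbol $-\bar c(\rho_t,\rho_t)\|2\pi k\|_2^\gamma$. We use two standard facts \cite{Ta}: a commutator with a smooth function lowers the order by one, and $-\cA_t$ satisfies G\aa rding's inequality in every Sobolev space $H^\mu$. The second fact gives existence and uniqueness of $G_s=\mathcal U_{s,t}G$, together with
\[
\sup_s\|G_s\|^2_{H^\mu}+\int_0^t\|G_s\|^2_{H^{\mu+\gamma/2}}ds\le C\|G\|^2_{H^\mu}.
\]
By iteration and interpolation, $\|\mathcal U_{s,t}\|_{H^\mu\to H^{\mu+\lambda}}\le C(t-s)^{-\lambda/\gamma}$ for all $\lambda\ge0$.

\begin{proof}[Proof of Lemma \ref{l:ker}]
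We use commutators in the manner of Beals \cite{Be}. Take $x_0=0$. Fix a coordinate $x^{(i)}$, and let $\chi=e^{2\pi\sqrt{-1}\,x^{(i)}}-1$ and $\operatorname{ad}B=[\chi,B]$. We claim that, for $\lambda\ge0$,
\begin{equation}\label{ad}
\|\operatorname{ad}^k\mathcal U_{s,t}\|_{H^\mu\to H^{\mu+k+\lambda}}\le C(t-s)^{-\lambda/\gamma}.
\end{equation}
The case $k=0$ is above. For $k\ge1$, Duhamel's formula gives
\[
\operatorname{ad}^k\mathcal U_{s,t}=\sum_{j=1}^k\binom kj\int_s^t\mathcal U_{s,u}\,(\operatorname{ad}^j\cA_u)\,(\operatorname{ad}^{k-j}\mathcal U_{u,t})\,du,
\]
and $\operatorname{ad}^j\cA_u$ has order $\gamma-j$. By induction, we may gain $\lambda+\gamma/2$ extra derivatives from the propagator over the longer of the intervals $[s,u]$ and $[u,t]$, and $\gamma/2$ from the other. The integral converges and gives \eqref{ad}.

Let $R$ and $L=R+(t-s)^{1/\gamma}$ now denote macroscopic lengths, and normalize $G$ so that $|\partial^lG|\le R^{-d-l}$. For $k\le d$,
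\[
\|\chi^kG\|_{H^\mu}\le CR^{k-d/2-\mu}\quad(-d/2<\mu\le d+4),\qquad\|\chi^kG\|_{H^\mu}\le CR^k\quad(\mu<-d/2).
\]
Expand $\chi^k\mathcal U_{s,t}G=\sum_j\binom kj(\operatorname{ad}^j\mathcal U_{s,t})(\chi^{k-j}G)$, and estimate it in $H^{d/2+l+\ve}\subset C^l$. If $t-s\le R^\gamma$, use \eqref{ad} with $\lambda=0$. Otherwise use it with $\mu=-d/2-\ve$. In both cases
\[
\|\chi^k\mathcal U_{s,t}G\|_{C^l}\le CL^{k-d-l-2\ve},\qquad k\le d,\ l\le2 .
\]
At points with $|x|\le L$ take $k=0$. At the other points choose the coordinate so that $|\chi|\ge c|x|$, take $k=d$, and divide by $\chi^d$. This gives $|\partial^l\mathcal U_{s,t}G(x)|\le CL^{-l-2\ve}(L+|x|)^{-d}$. Since $L\ge1/n$, rescaling proves the lemma.
\end{proof}

\section{Discrete approximations}\label{a:disc}

\begin{proof}[Proof of Lemma \ref{l:drift}]
The profile $\varpi$ changes by a bounded factor over distances $L$, and $\sum_zw_1(z)\varpi(x+z)\preceq\varpi(x)$. We have $\cL\eta_x=\sum_zp(z)j_{x,x+z}$, and hence
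\[
\cL Y(G)=\frac12\sum_{x,z}p(z)\,\big(G(x)-G(x+z)\big)\,j_{x,x+z}.
\]
Let $v=\sum_xG(x)\big(\nu[\cL\eta_x]-\partial_t\rho_t(x)\big)$, which is the $\nu$-mean of the expression in the lemma.

\emph{The case $\gamma<1$.} Let $\tilde V_{x,z}$ be given by the formula for $V_{x,z}$, now for all $z\neq0$. Then
\[
\cL Y(G)-\nu[\cL Y(G)]=Y(\cA^nG)+\frac12\sum_{x,z}p(z)\big(G(x)-G(x+z)\big)\tilde V_{x,z},
\]
where $\cA^nG$ is the Riemann sum over $\mathbb Z^d$ of the integral \eqref{defA}. Since $p(z)(1\wedge|z|/L)\le CL^{-\gamma}w_1(z)$, the terms with $|z|>2r_0$ form a quadratic field of size $CL^{-\gamma}$. The others form a field of size $C/L$.

The integrand in \eqref{defA}, as a function of $z=y-x$, has gradient at most $CK(z)L^{-1}(\varpi(x)+\varpi(x+z))$. Near the origin it is at most $CK(z)|z|L^{-1}\varpi(x)$. So $|\cA^nG-\cA G|\preceq\varpi/L$, and $Y(\cA^nG-\cA G)$ is a field of size $\preceq1/L$.

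Finally, $\nu[j_{x,y}]=\bar\jmath(\rho(x),\rho(y))+O(1/n)$ for all $x,y$. The same estimate of Riemann sums, applied to \eqref{hydro}, gives $|\nu[\cL\eta_x]-\partial_t\rho_t(x)|\le C/n$.

\emph{The case $\gamma\ge1$.} Here $\cA=\Phi'(\rho)\mathsf L$. Let
\[
\mathcal KG(x)=\frac12\sum_zp(z)\big(G(x+z)+G(x-z)-2G(x)\big).
\]
By \eqref{pz}, $|\mathcal KG|\preceq L^{-\gamma}\varpi$. The integrand of which $\mathcal KG$ is a Riemann sum has gradient at most $CK(z)(|z|\wedge L)L^{-2}$, times the values of $\varpi$ at $x$ and $x\pm z$. Moreover
\begin{equation}\label{low}
p(z)(|z|\wedge L)L^{-2}\le CL^{-2}w_1(z).
\end{equation}
Hence $|\mathcal KG-\mathsf LG|\preceq L^{-2}\varpi$.

Let $\mathsf r_{x,y}$ be the last sum in (G), which is antisymmetric in $x,y$. Then
\[
\cL Y(G)=\sum_x\mathcal KG(x)\,\tau_xh+\frac12\sum_{x,z}p(z)\big(G(x)-G(x+z)\big)\mathsf r_{x,x+z}.
\]
After centering, the first sum equals $Y(\cA G)+\sum_x\mathcal KG(x)V_{x,0}$, plus a field of size $\preceq L^{-2}$. In the second sum we sum by parts in $x$. The coefficient of $g^i_{x,x+z}$ is then at most a constant times the left side of \eqref{low}, multiplied by $\varpi(x)+\varpi(x+z)$. After centering, this is a field of size $CL^{-2}$.

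It remains to bound $v$. By antisymmetry,
\[
\nu[\cL\eta_x]=\mathcal K(\nu[\tau_\cdot h])(x)+\frac12\sum_zp(z)\big(\nu[\mathsf r_{x,x+z}]-\nu[\mathsf r_{x-z,x}]\big).
\]
As a function of $x/n$, $\nu[\tau_xh]$ equals $\Phi(\rho)+O(1/n)$ in $C^2$. Also $\nu[g^i_{x,x+z}]$ is a smooth function of $x/n$, uniformly in $z$, so the last parenthesis is $O(|z|/n^2)$. Therefore $|\nu[\cL\eta_x]-\partial_t\rho_t(x)|\preceq n^{-2}$. Since $\gamma+\gamma'<2$, the proof is complete.
\end{proof}

\section{The porous medium rates}\label{a:pm}

\begin{proof}[Proof of Proposition \ref{p:pm}]
Take $r_0=2m$. The restriction on $e$ in \eqref{pm} makes $c_{x,y}$ independent of $\eta_x$ and $\eta_y$. The substitution $(e,k)\mapsto(-e,m-1-k)$ shows that it is symmetric. We have $\bar c(u,v)=\sum_{k=0}^{m-1}u^{m-1-k}v^k$, and (R) follows.

For (G), fix an admissible $e$ and put $F_k=\prod_{i=0}^k\eta_{y+ie}\prod_{i=1}^{m-1-k}\eta_{x-ie}$. The contribution of $e$ to $2d\,j_{x,y}$ is
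\[
F_{m-1}-\prod_{i=0}^{m-1}\eta_{x-ie}+\sum_{k=0}^{m-2}(F_k-\tau_eF_k).
\]
With $h_e=\prod_{i=0}^{m-1}\eta_{ie}$, this is $\tau_yh_e-\tau_xh_e$ plus a sum of discrete gradients. On bonds of bounded length, $\tau_yh_e-\tau_xh_e$ is itself a sum of discrete gradients. This takes care of the omitted directions, and the term with $\vartheta$ is handled in the same way. So (G) holds with $h=(2d)^{-1}\sum_eh_e$.

For (M), let $e=e_1$ and $\mathcal C=\{0,-e,\dots,-(m-1)e\}$. A fully occupied segment $u+\mathcal C$ can be swapped with any distant segment $v+\mathcal C$, whatever its content. To do so, exchange $u-ke$ with $v-ke$ for $k=0,\dots,m-1$. At step $k$, the $k$-th product in \eqref{pm} equals one.

Let $\eta\in\cM(Q,\theta)$ and $x,y\in Q$, labelled so that $y\notin x-e+\mathcal C$. For large $\ell$ there are at least $\theta|Q|/2$ occupied segments $u+\mathcal C\subset Q$ at distance more than $4m$ from $x$ and $y$. Swap one of them with $x-e+\mathcal C$, exchange $x$ and $y$, and undo the swap. This path leads from $\eta$ to $\eta^{\{x,y\}}$ in $2m+1$ exchanges inside $B(Q,r_0)$, each with $c_b\ge1/(2d)$.

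Apply the Cauchy--Schwarz inequality along the path, average over $u$, and sum over $\eta$. For fixed $(x,y,u)$, each intermediate configuration is a bijective function of $\eta$. Each bond is used by $O(|Q|)$ triples $(x,y,u)$. So the left side of (M) is at most
\[
\frac C{\theta|Q|}\sum_{b\subset B(Q,r_0)}\sum_\eta c_b(\nabla_b\varphi)^2 .
\]
Since $p_b\ge c\ell^{-d-\gamma}$ for these bonds, (M) follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKM} S. Armstrong, T. Kuusi, J.-C. Mourrat, \emph{Quantitative Stochastic Homogenization and Large-Scale Regularity}, Springer, 2019.
\bibitem{AL} M. Avellaneda, F.-H. Lin, Compactness methods in the theory of homogenization, Comm. Pure Appl. Math. 40 (1987).
\bibitem{AZ} M. Ayala, J. Zimmer, Hydrodynamic limits and non-equilibrium fluctuations for the symmetric inclusion process with long jumps, arXiv:2410.21933.
\bibitem{Be} R. Beals, Characterization of pseudodifferential operators and applications, Duke Math. J. 44 (1977).
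\bibitem{BT} L. Bertini, C. Toninelli, Exclusion processes with degenerate rates: convergence to equilibrium and tagged particle, J. Stat. Phys. 117 (2004).
\bibitem{CDG} P. Cardoso, R. de Paula, P. Gon\c calves, Derivation of the fractional porous medium equation from a microscopic dynamics, arXiv:2205.00812.
\bibitem{CG} P. Cardoso, P. Gon\c calves, Linear and nonlinear fractional PDEs from interacting particle systems, arXiv:2407.02246.
\bibitem{CGN} P. Cardoso, P. Gon\c calves, G. Nahum, Derivation of non-polynomial fractional diffusions from the generalized exclusion with a slow barrier, arXiv:2412.12414.
\bibitem{CY} C.-C. Chang, H.-T. Yau, Fluctuations of one dimensional Ginzburg--Landau models in nonequilibrium, Comm. Math. Phys. 145 (1992).
\bibitem{DKP} A. Di Castro, T. Kuusi, G. Palatucci, Local behavior of fractional $p$-minimizers, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016).
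\bibitem{Fr} J. Fritz, On the diffusive nature of entropy flow in infinite systems, Comm. Math. Phys. 133 (1990).
\bibitem{GGM} A. Giunti, C. Gu, J.-C. Mourrat, Quantitative homogenization of interacting particle systems, Ann. Probab. 50 (2022).
\bibitem{GJ} P. Gon\c calves, M. Jara, Density fluctuations for exclusion processes with long jumps, Probab. Theory Related Fields 170 (2018).
\bibitem{GLT} P. Gon\c calves, C. Landim, C. Toninelli, Hydrodynamic limit for a particle system with degenerate rates, Ann. Inst. H. Poincar\'e Probab. Statist. 45 (2009).
\bibitem{JS} J. Jacod, A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.
\bibitem{JLQY} E. Janvresse, C. Landim, J. Quastel, H.-T. Yau, Relaxation to equilibrium of conservative dynamics I: zero-range processes, Ann. Probab. 27 (1999).
\bibitem{Ja} M. Jara, Hydrodynamic limit of particle systems with long jumps, arXiv:0805.1326.
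\bibitem{JM} M. Jara, O. Menezes, Non-equilibrium fluctuations of interacting particle systems, arXiv:1810.09526.
\bibitem{KL} C. Kipnis, C. Landim, \emph{Scaling Limits of Interacting Particle Systems}, Springer, 1999.
\bibitem{LS} C. Landim, S. Sethuraman, Non-equilibrium fluctuations of gradient exclusion processes in dimension $d\le3$, arXiv:2609.37897.
\bibitem{LY} T.-Y. Lee, H.-T. Yau, Logarithmic Sobolev inequality for some models of random walks, Ann. Probab. 26 (1998).
\bibitem{Mi} I. Mitoma, Tightness of probabilities on $C([0,1];\mathcal S')$ and $D([0,1];\mathcal S')$, Ann. Probab. 11 (1983).
\bibitem{Se} S. Sethuraman, On microscopic derivation of a fractional stochastic Burgers equation, Comm. Math. Phys. 341 (2016).
\bibitem{Sp} H. Spohn, \emph{Large Scale Dynamics of Interacting Particles}, Springer, 1991.
\bibitem{Ta} M. E. Taylor, \emph{Pseudodifferential Operators}, Princeton University Press, 1981.
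\bibitem{VPQR} J. L. V\'azquez, A. de Pablo, F. Quir\'os, A. Rodr\'iguez, Classical solutions and higher regularity for nonlinear fractional diffusion equations, J. Eur. Math. Soc. 19 (2017).
\bibitem{Yau} H.-T. Yau, Relative entropy and hydrodynamics of Ginzburg--Landau models, Lett. Math. Phys. 22 (1991).
\end{thebibliography}

\end{document}
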